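# Optimal jet order in the variational bicomplex of supermanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an arbitrary submersion of supermanifolds $Y\to X$, we determine when a form in the variational bicomplex can be reduced to jet order $r$ by adding a total differential. In particular, every exact form of order $r\ge1$ has a global primitive of order $r$, and the variational complex computes the cohomology of $Y$ at each fixed order. This solves the minimal-order inverse problem in superspace. Over an ordinary base, we also construct global Lepage equivalents with the closure property on $J^{2r-1}Y$. Both order bounds are optimal.

## 1. Previous results and what is new

Giachetta, Mangiarotti and Sardanashvily [1, Theorem 4.1] consider odd fields and polynomial even fields on an affine bundle over an ordinary manifold $X$. They prove that the short variational complex has the cohomology of $X$ and that the one-contact row is exact. They deduce that global Lepage equivalents exist. The core of their proof is "finite exactness": an exact form of order $r$ has a primitive of some unspecified order $N(r)$.

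The strongest related results known to me are the following.

* **Graded fields.** The theorem of [1] holds for arbitrary fibre bundles and smooth coefficients [2]. There the base is ordinary and the order is unspecified. Variational calculus over a supermanifold base is developed in [3–5], without sharp order bounds.
* **Sharp orders without odd variables.** Fixed-order variational sequences and minimal-order Lagrangians were treated by Anderson and Duchamp [6], Anderson [7, Chapters 4–5] and Krupka [8]; see also [9]. The recent filtration of Wu and Yang [10] concerns the order of the contact factors rather than of the coefficients.
* **Lepage equivalents.** An assignment $L\mapsto\rho_L$ has the *closure property* if $d\rho_L=0$ exactly when $L$ has vanishing Euler–Lagrange form. Krupka and Betounes constructed one for first-order Lagrangians (see [12]). For order $r$, Voicu, Garoiu and Vasian [11] give a construction of order $4r-2$, which in general is only local. Saunders [12] gives a global construction whose order bound depends on $\dim X$.

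Theorems A and B below give the optimal bound $N(r)=r$, in all bidegrees, for every submersion of supermanifolds. For purely even $X$ and $Y$ they essentially recover results of [6–8]. To my knowledge they are new as soon as the fibre or the base has an odd coordinate. Theorem D lowers the bounds of [11, 12] to the optimal value $2r-1$, and is new even without odd variables.

Odd base coordinates cause a real difficulty. The classical theory rests on the fact that null Lagrangians are polynomial in their highest derivatives. This fails in superspace: if $\xi$ is an odd coordinate and $u$ an odd field, then
$$f(u_\xi)=D_\xi\big(u\,f(u_\xi)\big)$$
for every smooth function $f$. We replace polynomiality by a vanishing theorem for Koszul homology, and pass to smooth coefficients using the Ehrenpreis–Malgrange theorem. The idea of filtering by weight is Anderson's [7].

## 2. Setting and statements

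Supermanifolds are real, smooth, Hausdorff and second countable. The sign rule is understood throughout. Let $\pi:Y\to X$ be a submersion, with $\dim X=n|m$. All sheaves live on the underlying manifold $|Y|$.

A fibred chart $(x^i,u^\alpha)$ gives supercommuting total derivatives $D_i$. Let $V$ be their span and let $S=\operatorname{Sym}V$, with monomial basis $D_I$ of degree $|I|$. The jet supermanifold $J^kY$ has coordinates $x^i$ and $u^\alpha_I=D_Iu^\alpha$, $|I|\le k$.

Vertical forms are polynomials, with smooth coefficients, in the $\theta^\alpha_I=D_Id_Vu^\alpha$. The parity of $\theta_I^\alpha$ is opposite to that of $u_I^\alpha$. A form has *order* $\le r$ if it involves only $u^\alpha_I,\theta^\alpha_I$ with $|I|\le r$. Let $\mathcal A^p$ be the sheaf of vertical $p$-forms of locally bounded order, and put
$$\Omega^{p,q}=\operatorname{Ber}_X\otimes\Lambda^{n-q}T_X\otimes\mathcal A^p,\qquad q\le n,$$
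with tensor products over $\mathcal O_X$.

The differential $d_H:\Omega^{p,q}\to\Omega^{p,q+1}$ is the Spencer differential of integral forms [3, 13], taken with total derivatives. In a chart it is the Koszul differential of the $S$-module $\mathcal A^p$. It is zero for $q=n$ and anticommutes with $d_V$. For $m=0$ this is the usual graded variational bicomplex. For $m>0$ its rows are unbounded to the left.

Lagrangians are sections of $\Omega^{0,n}$. By a *global form* we mean a global section of finite order.

**Weights.** Fix $r\ge1$ and $0\le s\le r$. Let $z^a$ run over the $u^\alpha$ and the $\theta^\alpha$. Put $r_a=r$ in the first case and $r_a=s$ in the second. Give $z^a_I$ the weight $\max(|I|-r_a,0)$. Let $W_w$ consist of the forms that are polynomial, of weight at most $w$, in the variables of positive weight. For $s=r$, $W_0$ consists of the forms of order $\le r$.

This filtration is independent of the chart. On vertical forms, it is the smallest multiplicative filtration such that $W_0$ contains the functions on $J^rY$ and the vertical forms on $J^sY$, and total derivatives map $W_w$ into $W_{w+1}$.

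In a chart, let
$$E_a=\sum_I\pm D_I\frac{\partial}{\partial z^a_I}$$
be the Euler operators, whose signs are fixed in §3. They act on a form with $q=n$ through its coefficient.

**Theorem A.** *Let $\psi$ be a global form of bidegree $(p,q)$, and let $w\ge0$. There is a global form $\chi$ with $\psi-d_H\chi\in W_w$ if and only if:*

* *for $q<n$: $\;d_H\psi\in W_{w+1}$;*
* *for $q=n$: $\;E_a\psi\in W_{w+r_a}$ for all $a$, in every chart of a fibred atlas.*

Let $Z_r^{p,q}$ be the space of global $(p,q)$-forms $\phi$ such that $\phi$ and $d_H\phi$ have order $\le r$. Put $F_r^p=Z_r^{p,n}/d_HZ_r^{p,n-1}$. The operator $d_V$ induces the variational differential $\delta$.

**Theorem B.** *Let $r\ge1$.*

1. *Every $d_H$-exact global form of order $\le r$ has a global primitive of order $\le r$.*
2. *For $p\ge1$, the row $\cdots\to Z_r^{p,n-1}\to Z_r^{p,n}\to F_r^p\to0$ is exact.*
3. *The complex*
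$$\cdots\to Z_r^{0,n-1}\xrightarrow{d_H}Z_r^{0,n}\xrightarrow{\delta}F_r^1\xrightarrow{\delta}F_r^2\to\cdots,$$
*with $Z_r^{0,q}$ in degree $q$, has cohomology $H^*(|Y|;\mathbb R)$. These isomorphisms are compatible with increasing $r$.*

*Assertions 2 and 3 therefore also hold for the union over all $r$.*

The bound in assertion 1 is optimal. Take even fields $u,v$, even coordinates $x^1,x^2$, and $D_I=D_1^{r-1}$. The Lagrangian $D_1u_I\,D_2v_I-D_2u_I\,D_1v_I$ is exact and is quadratic in the jets of order $r$. The total differential of a form of order $r-1$ is affine in those jets.

A *source form* is a $(1,n)$-form with local coefficient $\sum\theta^\alpha\Delta_\alpha$. Integration by parts identifies source forms with $\bigcup_rF_r^1$, and identifies $\delta L$ with the Euler–Lagrange form of $L$. We call $L$ *null* if $\delta L=0$.

**Corollary C.** *A source form $\Delta$ has a global Lagrangian of order $\le r$, where $r\ge1$, if and only if all of the following hold:*

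* *$\delta\Delta=0$;*
* *its class in $H^{n+1}(|Y|;\mathbb R)$ vanishes;*
* *each $\Delta_\alpha$ is polynomial of weight at most $r$ in the jets of order greater than $r$.*

For $m=0$, a *Lepage equivalent* of $L$ is an $n$-form $\rho$ with horizontal part $L$ such that the one-contact part of $d\rho$ is a source form. That source form is then $\delta L$.

**Theorem D.** *Let $m=0$ and $n,r\ge1$; odd fields are allowed. There is a globally defined linear differential operator $L\mapsto\rho_L$ on Lagrangians of order $\le r$ such that:*

1. *$\rho_L$ is a Lepage equivalent of $L$ defined on $J^{2r-1}Y$;*
2. *$d\rho_L=0$ if and only if $L$ is null;*
3. *if $L$ is null, then $\rho_L$ is defined on $J^{r-1}Y$.*

*If there is an even field, the order $2r-1$ cannot be lowered.*

## 3. Koszul homology in a chart

For an $S$-module $M$, let $K_k(M)=\Lambda^kV\otimes M$ be its Koszul complex and $H_k(M)$ its homology. Thus $H_0(M)=M/VM$. The complex $K_\bullet(S)$ resolves $\mathbb R$, so $H_k$ vanishes on free modules for $k\ge1$.

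Work in a fibred chart whose domain is a product of balls centred at the origin. Let $A$ be the algebra of vertical forms of finite order on this chart, graded by $p$. Forms of bidegree $(p,q)$ are the elements of $K_{n-q}(A^p)$. Put
$$P=\bigcup_w W_wA,\qquad A_+=\{f\in A:f(x,0)=0\},$$
where $f(x,0)$ is obtained by setting all $z^a_I$ to zero. Both are $S$-submodules.

Let $T$ have basis $e^a$, with the parities of the $z^a$. Let $G=S\otimes T$, with basis $e^a_I=D_Ie^a$. On tensor products of $S$-modules, $V$ acts by the Leibniz rule. The next two lemmas adapt the standard proof of the algebraic Poincaré lemma.

**Lemma 1.** *For every $S$-module $M$, the module $G\otimes M$ is free on the vector space $T\otimes M$.*

*Proof.* The action map $\tau:S\otimes(T\otimes M)\to G\otimes M$ sends $D_I\otimes e^a\otimes f$ to $e^a_I\otimes f$ plus terms involving $e^a_J$ with $|J|<|I|$. It is therefore bijective. ∎

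Define $\nabla:A\to G\otimes A$ and $\mu:G\otimes A\to A$ by
$$\nabla f=\sum e^a_I\otimes\frac{\partial f}{\partial z^a_I},\qquad \mu(e^a_I\otimes f)=z^a_If.$$
Both maps are $S$-linear. For $\mu$ this is the Leibniz rule. For $\nabla$, the commutator with $D_i$ is a derivation that obeys the chain rule and kills every coordinate.

By Lemma 1, $H_0(G\otimes A)=T\otimes A$. The Euler operators are defined by
$$[\nabla f]=\sum_a e^a\otimes E_af.$$
In particular, $E_aD_i=0$.

The composite $\mu\nabla=\sum z^a_I\,\partial/\partial z^a_I$ generates the scaling $z\mapsto\lambda z$. Set
$$Jf=\int_0^1\big(f(x,\lambda z)-f(x,0)\big)\frac{d\lambda}{\lambda}.$$
This operator is $S$-linear, preserves each $W_w$, and satisfies
$$J\mu\nabla f=\mu\nabla Jf=f-f(x,0).\tag{1}$$

**Lemma 2.** *For $k\ge1$, $H_k(A_+)=H_k(A/P)=0$. If $E_af\in P$ for all $a$, then $f\in P+VA$.*

*Proof.* By (1), $\nabla$ embeds $A_+$ as a direct summand of $G\otimes A$. The maps $\nabla,\mu,J$ respect $P$, and $f(x,0)\in P$. Hence $\nabla$ also embeds $A/P$ as a direct summand of $G\otimes(A/P)$. Lemma 1 now gives the vanishing. The last assertion is the injectivity of $H_0(A/P)\to H_0(G\otimes(A/P))=T\otimes(A/P)$. ∎

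## 4. The vanishing theorem

Call $z^a_I$ *high* if $|I|\ge r_a$. Call all other variables, including the $x^i$, *low*. Let $B\subset P$ be the algebra of polynomials in the high variables with real coefficients. It is an $S$-submodule. It is graded by weight, $B=\bigoplus B_v$, and by polynomial degree, $B=\bigoplus B^N$.

On $B$, each $D_i$ raises weight by exactly one. For any module $M$ graded in this way, write $H_k(M)_v$ for the homology of
$$\Lambda^{k+1}V\otimes M_{v-1}\to\Lambda^kV\otimes M_v\to\Lambda^{k-1}V\otimes M_{v+1}.$$

**Lemma 3.** *Let $v\ge1$. Then $H_k(B)_v=0$ for $k\ge1$. If $f\in B_v$ and $E_af=0$ for all $a$, then $f\in VB_{v-1}$.*

*Proof.* Give $e^a_I$ the possibly negative weight $|I|-r_a$. We prove by induction on $N$ that
$$\nabla_*:H_k(B^N)_v\longrightarrow H_k(G\otimes B^{N-1})_v\tag{2}$$
is injective for all $k\ge0$ and $v\ge1$. By Lemma 1, this gives both assertions in degree $N$.

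For $N=0$ the source is zero. Let $N\ge1$ and $M=B^{N-1}$. Let $G_+\subset G$ be the submodule spanned by the $e^a_I$ of nonnegative weight. Then $\nabla$ maps $B^N$ into $G_+\otimes M$, with $S$-linear left inverse $\mu/N$. So it suffices to show that the last map in the exact sequence
$$H_{k+1}\big((G/G_+)\otimes M\big)_{v-1}\to H_k(G_+\otimes M)_v\to H_k(G\otimes M)_v$$
is injective.

The module $G/G_+$ has a finite filtration by weight. Its quotients are trivial modules $T_j$, concentrated in weight $-j$ with $j\ge1$. For each of them,
$$H_{k+1}(T_j\otimes M)_{v-1}\cong T_j\otimes H_{k+1}(M)_{v-1+j}=0$$
by induction, since $k+1\ge1$ and $v-1+j\ge1$. Hence the first term of the exact sequence vanishes. ∎

We now pass to smooth coefficients. In the chart, $P=\bigoplus P_v$ is graded by weight, and $D_i=D_i^0+\bar D_i$, where $D_i^0$ preserves weight and
$$\bar D_i=\sum_{|I|\ge r_a}(D_iz^a_I)\frac{\partial}{\partial z^a_I}$$
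raises it by one. Let $\bar d$ be the Koszul differential formed with the $\bar D_i$.

The operator $D_I\,\partial/\partial z^a_I$ raises weight by at most $\min(|I|,r_a)$. Consequently $E_aW_w\subset W_{w+r_a}$, and the part of $E_a$ that raises weight by exactly $r_a$ is
$$\bar E_a=\sum_{|I|\ge r_a}\pm\bar D_I\frac{\partial}{\partial z^a_I}.$$
On $B$ the barred and unbarred operators agree. The barred operators do not involve the low variables.

**Lemma 4.** *Let $\phi\in\Lambda^kV\otimes P_v$ have vertical degree $p$, with $v\ge1$. If $k\ge1$, assume $\bar d\phi=0$. If $k=0$, assume $\bar E_a\phi=0$ for all $a$. Then $\phi=\bar d\chi$ for some $\chi\in\Lambda^{k+1}V\otimes P_{v-1}$ of vertical degree $p$.*

We use the following published result.

**Ehrenpreis–Malgrange theorem** [14, §7.6]. *Let $R$ be a matrix of complex polynomials and $f$ a smooth vector function on a convex open subset of a Euclidean space. The system $R(\partial)g=f$ has a smooth solution there if and only if $c(\partial)f=0$ for every polynomial row $c$ with $cR=0$.*

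*Proof of Lemma 4.* Let $t$ denote the even coordinates among the $u^\alpha_I$ with $|I|=r$. Let $y$ denote the other even coordinates of $J^rY$. The pair $(y,t)$ ranges over a convex open set $O$.

Once $p$ and the weight are fixed, only finitely many monomials in the remaining variables occur. The sequence whose exactness is asserted therefore has the form
$$C^\infty(O)\otimes U_1\xrightarrow{R_1}C^\infty(O)\otimes U_2\xrightarrow{R_2}C^\infty(O)\otimes U_3,\tag{3}$$
with $U_j$ finite-dimensional. Here $R_1=\bar d$, and $R_2$ is $\bar d$ or $(\bar E_a)_a$.

The coefficients $D_iz^a_I$ of $\bar D_i$ have positive weight, so they do not involve $y$ or $t$. Hence $R_1$ and $R_2$ are matrices of **constant-coefficient** differential operators in $t$.

Replace $C^\infty(O)$ by $\mathbb R[t]$ in (3). The result is the vertical-degree-$p$ strand of the corresponding sequence for $B$, tensored with the polynomial algebra in the low variables other than $y$. It is exact by Lemma 3.

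Grade this polynomial sequence by total degree in the high variables. Its graded pieces are finite-dimensional and its maps are homogeneous, so its graded dual is exact. The pairing $\langle g,f\rangle=(g(\partial_t)f)(0)$ identifies that dual with
$$\mathbb R[\zeta]\otimes U_3^*\xrightarrow{R_2(\zeta)^{\mathsf T}}\mathbb R[\zeta]\otimes U_2^*\xrightarrow{R_1(\zeta)^{\mathsf T}}\mathbb R[\zeta]\otimes U_1^*.$$
Thus the rows of $R_2$ generate all polynomial rows $c$ with $cR_1=0$. This remains true after complexifying and adjoining variables dual to $y$, since both extensions are flat. The Ehrenpreis–Malgrange theorem, followed by taking real parts, shows that (3) is exact. ∎

## 5. Proofs of Theorems A and B

### The local form of Theorem A

The conditions are necessary because $d_HW_w\subset W_{w+1}$, $E_aW_w\subset W_{w+r_a}$ and $E_ad_H=0$.

Conversely, suppose that $\psi$ satisfies the relevant condition in a chart as in §3. Subtracting an exact form does not affect this condition. By Lemma 2 we may therefore assume that $\psi$ has coefficients in $P$, say $\psi\in W_v$.

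Suppose $v>w$, and let $\psi_v$ be the component of weight $v$.

* If $q<n$, the weight-$(v+1)$ component of $d_H\psi$ is $\bar d\psi_v$, so $\bar d\psi_v=0$.
* If $q=n$, the weight-$(v+r_a)$ component of $E_a\psi$ is $\bar E_a\psi_v$, so $\bar E_a\psi_v=0$.

Lemma 4 gives $\psi_v=\bar d\chi$ with $\chi$ of weight $v-1$. Then $\psi-d_H\chi\in W_{v-1}$. Repeating this step proves Theorem A in the chart.

### Globalization

The next lemma deals with the unbounded rows.

**Lemma 5.** *Let $\cdots\to\mathcal G_1\to\mathcal G_0\to\mathcal I\to0$ be an exact sequence of sheaves of real vector spaces on $|Y|$. Suppose each $\mathcal G_j$ is an $\mathcal O_Y$-module; the maps need not be $\mathcal O_Y$-linear. Then $\mathcal I$ is acyclic and the sequence of global sections is exact.*

*Proof.* The $\mathcal G_j$ are acyclic because $\mathcal O_Y$ has partitions of unity. Let $\mathcal I_j$ be the image of $\mathcal G_j$. The sequences $0\to\mathcal I_{j+1}\to\mathcal G_j\to\mathcal I_j\to0$ give $H^i(\mathcal I_j)\cong H^{i+l}(\mathcal I_{j+l})$ for $i\ge1$ and $l\ge0$.

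Sheaf cohomology on a manifold vanishes above its dimension [15, §II.16]. Hence every $\mathcal I_j$ is acyclic, and these short sequences remain exact on global sections. ∎

*Proof of Theorem A.* Put
$$\mathcal K^q=W_w\Omega^{p,q},\qquad \mathcal K^j=\{\phi\in W_w\Omega^{p,j}:d_H\phi\in W_w\}\quad(j<q).$$
These sheaves are $\mathcal O_Y$-modules, because $r\ge1$ implies $D_if\in W_0$ for $f\in\mathcal O_Y$. The quotients $\mathcal Q^j=\Omega^{p,j}/\mathcal K^j$, $j\le q$, form a complex.

This complex is exact in degrees $j<q$. Indeed, if $d_H\phi\in\mathcal K^{j+1}$, the local theorem writes the germ $\phi$ as $\phi'+d_H\eta$ with $\phi'\in W_w$. Since $d_H\phi'=d_H\phi\in W_w$, we have $\phi'\in\mathcal K^j$.

The local theorem also shows that the class of $\psi$ is a section of the image sheaf of $\mathcal Q^{q-1}\to\mathcal Q^q$. By Lemma 5 it lifts to a global section of $\mathcal Q^{q-1}$. Since $\mathcal K^{q-1}$ is acyclic, that section lifts to a section $\chi$ of $\Omega^{p,q-1}$. Thus $\psi-d_H\chi\in W_w$.

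So far the argument applies to arbitrary sections, and $\chi$ has only locally bounded order. If $\psi$ has finite order, then $d_H\chi$ has order $\le r'$ for some $r'\ge1$. Apply what we have just proved to $\chi$, with $r=s=r'$ and $w=0$. This replaces $\chi$ by a form of finite order with the same differential. ∎

*Proof of Theorem B.* Take $s=r$. Assertion 1 is Theorem A with $w=0$, applied to any primitive. It holds equally over every open subset of $Y$.

Let $\mathcal Z_r^{p,q}$ be the sheaf version of $Z_r^{p,q}$. It is an $\mathcal O_Y$-module. Let $\mathcal F_r^p$ be the cokernel sheaf of $\mathcal Z_r^{p,n-1}\to\mathcal Z_r^{p,n}$. For $p\ge1$ we have $A^p\subset A_+$. So Lemma 2 and assertion 1 show that $\mathcal Z_r^{p,\bullet}$ resolves $\mathcal F_r^p$. Lemma 5 gives assertion 2, and shows that $\mathcal F_r^p$ is acyclic with global sections $F_r^p$.

Let $\mathcal E^\bullet$ be the sheaf version of the complex in assertion 3. It contains $\pi^{-1}\Sigma_X^\bullet$, where $\Sigma_X^\bullet$ is the complex of integral forms on $X$. On stalks, in a centred chart, a complementary subcomplex is given by the forms with coefficients in $A_+$. We show that this complement is exact.

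In degrees below $n$, exactness follows from Lemma 2 and assertion 1. For the remaining degrees, let $\iota$ be the odd derivation that kills functions, sends $\theta^\alpha$ to $u^\alpha$, and supercommutes with the $D_i$. Then $d_V\iota+\iota d_V=\mu\nabla$. By (1), the operator $h=\iota J$ satisfies $d_Vh+hd_V=1$ on $A_+$. It preserves order and supercommutes with the $D_i$.

Let $\phi$ be a $(p,n)$-form of order $\le r$ with coefficient in $A_+$, and suppose $d_V\phi=d_H\eta$. Then
$$\phi=d_Vh\phi\pm d_Hh\eta,$$
where $h\phi=0$ if $p=0$. The last term has order $\le r$, so by assertion 1 it has a primitive of order $\le r$. This proves exactness of the complement.

The Poincaré lemma for integral forms [13, Theorem 5.17] says that the only cohomology sheaf of $\Sigma_X^\bullet$ is $\mathbb R$, in degree $0$. Hence the same is true of $\mathcal E^\bullet$.

Let $\mathcal I$ be the image of $\mathcal E^{-1}\to\mathcal E^0$. By Lemma 5, $\mathcal I$ is acyclic, $\Gamma\mathcal I=d_H\Gamma\mathcal E^{-1}$, and $\Gamma\mathcal E^\bullet$ is exact in negative degrees. Therefore
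$$0\to\mathbb R\to\mathcal E^0/\mathcal I\to\mathcal E^1\to\cdots$$
is an acyclic resolution, with $\Gamma(\mathcal E^0/\mathcal I)=\Gamma\mathcal E^0/d_H\Gamma\mathcal E^{-1}$. The abstract de Rham theorem gives assertion 3, naturally in $r$. The final statement follows by taking direct limits. ∎

*Proof of Corollary C.* By Theorem B, the first two conditions say that $\Delta=\delta L$ for some global Lagrangian $L$. Up to sign, the $\Delta_\alpha$ are the only nonzero $E_aL$. Now apply Theorem A with $p=0$, $q=n$ and $w=0$. ∎

## 6. Proof of Theorem D

Now $m=0$ and $d=d_H+d_V$. We use the filtration with $s=r-1$. Then $W_0$ consists of the forms on $J^rY$ whose only differentials are $dx^i$ and $du^\alpha_I$ with $|I|\le r-1$. Also $d_VW_0\subset W_1$.

The descent in Step 1 is the one used in [12]. Splitting off a closed part, as in Step 3, is an idea of [11]. The control of the order comes from §§4–5.

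**Step 1: null Lagrangians.** Let $L$ be a null Lagrangian of order $\le r$ over an open subset of $Y$. Put $\beta_0=L$, and solve successively
$$d_H\beta_p=-d_V\beta_{p-1},\qquad \beta_p\in W_0\Omega^{p,n-p},\qquad 1\le p\le n.\tag{4}$$
At each stage the right side lies in $W_1$. It is exact for $p=1$ because $\delta L=0$. For $p>1$ it is closed by the preceding equation, and hence exact by Theorem B. Theorem A with $w=0$ therefore supplies $\beta_p$.

The form $d_V\beta_n$ is $d_H$-closed of horizontal degree $0$, so it vanishes by Theorem B. Thus $\beta=\sum\beta_p$ is closed.

For $|I|=r$, the contraction of $\beta$ with $\partial/\partial u^\alpha_I$ is zero. Since $\beta$ is closed, its Lie derivative along this field is also zero. So $\beta$ is a form on $J^{r-1}Y$. In particular, its horizontal part $L$ is polynomial of degree at most $n$ in the jets of order $r$.

**Step 2: solving (4) by differential operators.** Let $\mathcal N$ be the sheaf of null Lagrangians of order $\le r$. Call a sheaf morphism $\mathcal N\to\Omega^{p,q}$ *admissible* if, locally on $Y$, it is a finite sum
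$$\ell\,d^nx\longmapsto\sum_\gamma c_\gamma\,\partial^\gamma\ell.\tag{5}$$
Here the $\partial^\gamma$ are iterated coordinate derivatives on $J^rY$, and the forms $c_\gamma$ are polynomial in the jets of positive order. This notion is independent of the chart. It is preserved by $d_H$, by $d_V$ and by multiplication by $\mathcal O_Y$.

*Claim. Let $p\ge1$, and let $\Phi:\mathcal N\to W_1\Omega^{p,q}$ be admissible with locally $d_H$-exact values. Then $\Phi=d_H\Psi$ for an admissible $\Psi:\mathcal N\to W_0\Omega^{p,q-1}$.*

We first prove this locally. Let $\nabla_\theta$ be the part of $\nabla$ that differentiates in the $\theta^\alpha_I$. It is $S$-linear, and $\mu\nabla_\theta=p$ on $A^p$. Choose a linear map $\sigma:K_\bullet(S)\to K_{\bullet+1}(S)$ with $\partial\sigma\partial=\partial$, where $\partial$ is the Koszul differential. With $\tau$ as in Lemma 1, put
$$H=\tfrac1p\,\mu\,\tau\,(\sigma\otimes1)\,\tau^{-1}\nabla_\theta .$$
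Then $d_HHd_H=d_H$.

On forms of bounded order, $H$ is a finite combination of total derivatives, derivatives in the $\theta^\alpha_I$, multiplications by the $\theta^\alpha_I$, and constant maps on $\Lambda V$. Hence $\Psi=H\Phi$ is admissible and $d_H\Psi=\Phi$. Its values lie in some $W_v$.

Suppose $v\ge1$. The weight-$v$ component $\Psi_v$ is admissible, as one sees by taking the weight-$v$ components of the $c_\gamma$. Its values are $\bar d$-cycles. By Step 1, they are polynomial in the high variables, of degree at most some fixed $N$.

Put $k=n-q+1\ge1$. By Lemma 3, there is a linear map
$$\kappa:\Lambda^kV\otimes B_v^{\le N}\to\Lambda^{k+1}V\otimes B_{v-1}$$
such that $\bar d\kappa$ is the identity on cycles. Its domain is finite-dimensional. By Taylor's formula, $\kappa$ is the restriction of a differential operator in the high variables with polynomial coefficients. This operator treats the low variables as parameters.

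It follows that $\Psi-d_H\kappa\Psi_v$ is an admissible primitive of $\Phi$ with values in $W_{v-1}$. Repeating this step proves the local claim.

To globalize, let $\mathcal G_0$ be the sheaf of admissible operators into $W_0\Omega^{p,q-1}$. For $j\ge1$, let $\mathcal G_j$ be the sheaf of admissible operators into
$$\{\phi\in W_0\Omega^{p,q-1-j}:d_H\phi\in W_0\}.$$
These sheaves are $\mathcal O_Y$-modules. Closed forms of these bidegrees are locally exact, so the local claim shows that $\mathcal G_\bullet$ resolves the image sheaf $d_H\mathcal G_0$. It also shows that $\Phi$ is a section of that sheaf. Lemma 5 proves the claim.

Applying the claim successively to (4), we obtain global admissible operators $L\mapsto\beta_p(L)$ on $\mathcal N$.

**Step 3: arbitrary Lagrangians.** In a local formula (5) for $\beta_p$, replace each $c_\gamma$ by its weight-zero component. This does not change the operator on $\mathcal N$. The new formula sends every Lagrangian of order $\le r$ into $W_0$.

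Glue these formulas by a partition of unity on $Y$, keeping $\beta_0(L)=L$. We obtain a global differential operator $\beta=\sum\beta_p$, defined on all Lagrangians of order $\le r$, with values in $W_0$. For null $L$, the form $\beta(L)$ is closed and lives on $J^{r-1}Y$, by Step 1.

Put
$$\omega_L=d_VL+d_H\beta_1(L).$$
This form vanishes when $L$ is null. Locally it is a sum of terms $\theta^\alpha_I f\,d^nx$ with $|I|\le r$. The coefficient $f$ has order $\le r$ if $|I|=r$, and order $\le r+1$ otherwise. In both cases its order is at most $2r-|I|$.

In each chart, fix an order in which to integrate by parts. This gives identities
$$\theta^\alpha_If\,d^nx=(-1)^{|I|}\theta^\alpha(D_If)\,d^nx+d_H\sum\pm\,\theta^\alpha_{I'}(D_{I''}f)\,\partial_i\lrcorner\, d^nx,$$
where $|I'|+|I''|=|I|-1$ in each term. The sum on the right is a form on $J^{2r-1}Y$.

Apply this to each $\lambda_j\omega_L$, where $(\lambda_j)$ is a partition of unity on $Y$ subordinate to the charts, and add the results. We obtain
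$$\omega_L=\varepsilon_L+d_H\Xi_L.$$
Here $\varepsilon_L$ is a source form and $\Xi_L$ is a one-contact form on $J^{2r-1}Y$. The map $L\mapsto\Xi_L$ is a linear differential operator that vanishes on $\mathcal N$.

Define
$$\rho_L=\beta(L)-\Xi_L.$$
This form lives on $J^{2r-1}Y$ and has horizontal part $L$. The one-contact part of $d\rho_L$ is $\varepsilon_L$. So $\rho_L$ is a Lepage equivalent of $L$, and $\varepsilon_L=\delta L$. If $L$ is null, then $\rho_L=\beta(L)$ is a closed form on $J^{r-1}Y$. Conversely, $d\rho_L=0$ implies $\delta L=0$.

**Optimality.** For an even field $u$, take a Lagrangian equal to $\tfrac12(D_1^ru)^2d^nx$ over some open set. Its Euler–Lagrange expression has order $2r$. If $\rho$ lives on $J^{2r-2}Y$, the contact components of $d\rho$ have coefficients of order at most $2r-1$. Hence this Lagrangian has no Lepage equivalent on $J^{2r-2}Y$. ∎

The operator $\rho$ depends on the choices made; no naturality is claimed.

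## 7. Two variants

**Polynomial coefficients.** In the setting of [1], for each $N$ the forms of degree at most $N$ in the $z^a_I$ make up sheaves of $C^\infty_X$-modules on $X$. In affine fibre coordinates all our local constructions preserve this degree, and Lemma 4 follows directly from Lemma 3. The proofs in §5, carried out on $X$, then give Theorems A and B for polynomial forms, with cohomology $H^*(X;\mathbb R)$. So the finite exactness of [1] for the variational complex and the one-contact row holds with $N(r)=r$ in that algebra as well.

**Different orders for different fields.** Sections 3–5 use only the numbers $r_a$. If $Y=Y_1\times_X\cdots\times_XY_l$, Theorems A and B therefore hold with a separate order $r_j\ge1$ for each factor.

For example, the Yang–Mills BRST operator $\mathbf s$ considered in [1] preserves the horizontal forms of order $\le r$ in the gauge potential and order $\le r+1$ in the ghost. If $\phi_q$ satisfies these bounds and the descent equation $\mathbf s\phi_q+d_H\phi_{q-1}=0$ is solvable, then it has a global solution $\phi_{q-1}$ satisfying the same bounds.
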